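\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\RR}{\mathbb R}
\newcommand{\Nvd}{N_{\rm vd}}
\newcommand{\ggl}{\gamma_{\rm g\ell}}
\newcommand{\ecp}{\eta_{\rm cp}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}\ }
\newcommand{\pf}[1]{\smallskip{\it Proof of #1:}\ }
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\eQED}{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of the two condensation transitions\\ of a confined hard-sphere fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kiessling and Percus showed that a hard-sphere fluid with mean-field attraction in a large convex container has a first-order grand canonical transition, and that a petit canonical transition is embedded in it. We give a short, self-contained proof of both theorems. The petit canonical transition is obtained first, from a comparison inequality and one trial density. It produces a concave kink in the free energy, which the grand canonical ensemble must jump over. The proof covers a wider range of temperatures than the original one, and it removes the hypothesis on the crossing of the two minimizers under which the petit canonical energy jump was known.
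\end{abstract}

\noindent{\bf KEYWORDS:}

\noindent{\sl Nonlinear analysis}: nonlocal variational problems, order-preserving maps;

\noindent{\sl Classical fluids}: hard spheres, van der Waals theory, condensation;

\noindent{\sl Statistical mechanics}: first-order transitions, inequivalence of ensembles.

\section{INTRODUCTION}

How a vapor condenses depends on how it is supplied with matter. A container which is open to a reservoir switches from gas to liquid at a certain chemical potential. A closed container can be given any intermediate amount of matter, and one then expects the vapor to remain supersaturated up to a threshold at which a drop suddenly appears. The nonuniform van der Waals theory \cite{LP,GP,KP95} allows both effects to be studied in finite volume.

Let the container $\Lambda\subset\RR^3$ be a bounded convex domain of diameter $d$. The particles are hard balls which attract each other through a potential $\alpha V$. Here $\alpha>0$ is proportional to the inverse temperature, and $V\not\equiv0$ is a fixed combination, with nonnegative coefficients, of the van der Waals kernel $-(1+\varkappa^2r^2)^{-3}$ and the Yukawa kernel $-e^{-\kappa r}/r$. We put
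\[
J=-V/\|V\|_{L^1(\RR^3)},\qquad a=\alpha\|V\|_{L^1(\RR^3)} .
\]
Functions on $\Lambda$ are extended by zero, and unmarked integrals are over $\Lambda$. In equilibrium at chemical potential $\gamma$, the local volume fraction $\eta$ satisfies
\begin{equation}\label{fix}
\eta=\wp'(\gamma+aJ*\eta)\quad\text{in }\Lambda ,
\end{equation}
where $\wp$ is the hard-sphere pressure. All energies are in units of the temperature.

Let $f$ be the hard-sphere free energy density, which is the Legendre transform of $\wp$. Write $\cN[\eta]=\int\eta$ for the mass, and $\cW[\eta]=\frac12\int\eta\,J*\eta$. The free energy and pressure functionals are
\[
\cF[\eta]=\int f(\eta)-a\cW[\eta],\qquad
\cP[\eta]=\int\wp(\gamma+aJ*\eta)-a\cW[\eta].
\]
The petit and grand canonical ensembles are described, respectively, by
\[
F(a,N)=\min\{\cF[\eta]:\cN[\eta]=N\},\qquad P(a,\gamma)=\max_\eta\cP[\eta].
\]
A solution $\eta$ of \eqref{fix} is {\it locally $\cP$ stable} if, for all continuous $\sigma\not\equiv0$,
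\begin{equation}\label{second}
\cP''(\sigma):=\tfrac12\int\wp''(\gamma+aJ*\eta)\,(aJ*\sigma)^2-a\cW[\sigma]<0 .
\end{equation}

Kiessling and Percus \cite{KP} established both transitions for macroscopic containers, meaning $d\gg1$ and $d/|\Lambda|^{1/3}=O(1)$. Their Theorem 6.1 concerns the $(a,\gamma)$ region where the spatially uniform van der Waals equation has three fluid roots. In a subset of this region, \eqref{fix} has three ordered fluid solutions, two of them locally $\cP$ stable. Moreover, the open set with at least three fluid solutions contains a curve on which two of them maximize $\cP$ and across which the partial derivatives of $P$ jump. Their Theorem 7.2 concerns $a$ near $31$ and containers which hold a ball of volume $|\Lambda|/8$. At some mass between those of the two $\cP$ maximizers, two distinct solutions minimize $\cF$, and the partial derivatives of $F$ jump. The jump of $\partial_aF$ is conditional: the decreasing rearrangements of the two minimizers are assumed to cross at only one level.

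We prove both statements, as Theorems 6.1 and 5.3 below. The coupling $a$ may lie anywhere between its critical value $a_c\approx21.2$ and $32$, and the container need only have $d^2/|\Lambda|$ small, as every macroscopic container does. The jump of $\partial_aF$ is proved for $26\le a<32$ without the crossing hypothesis. As in \cite{KP}, ``liquid'' and ``drop'' are names for the denser solutions; nothing is claimed about their shape.

The proofs in \cite{KP}, which build on \cite{K89}, treat the grand canonical ensemble first and then argue afresh in the petit canonical one. They use boundary layer estimates, differentiable branches of solutions, the exclusion of bifurcations, the mountain pass lemma and rearrangements. We need none of these, and we take the ensembles in the opposite order. A gap in the possible values of $\max\eta$ separates the gas solutions from all others. A trial density shows that a supersaturated gas does not minimize $\cF$. So there is a last mass at which the gas is a minimizer, and there it ties with a denser solution of lower chemical potential. No reservoir can select this mass, and the grand canonical transition follows.

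Several ingredients are borrowed. Monotone iteration, the observation that a competitor of the gas has lower chemical potential, and identity \eqref{Fid} come from \cite{KP}. Lemma 2.2 is an instance of Toland's duality \cite{To}. The existence part of Proposition 4.2 is a case of Amann's three solutions theorem \cite{Am}, proved here in the spirit of order-preserving dynamics \cite{DH}; its stability part uses Struwe's monotonicity trick \cite{St}. The comparison in Lemma 5.2 is the familiar one behind the Maxwell construction \cite{LP}. That a kink in one ensemble lies in a region skipped by the other is well known in the physics of long-range systems \cite{BB}. Related transitions have been studied on the torus, where the gas is exactly uniform. Chayes and Panferov \cite{CP} prove coexistence of minimizers for the McKean--Vlasov functional, and Carlen et al.\ \cite{CCELM}, following \cite{BCK}, find the threshold and the size of the drop for the lattice gas. None of these results is assumed below.

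The paper is arranged as follows.

$\bullet$ Section II specifies the equation of state and relates $\cP$ to $\cF$.

$\bullet$ Section III separates gas solutions from dense ones.

$\bullet$ Section IV gives a criterion for three ordered solutions.

$\bullet$ Section V proves the petit canonical transition.

$\bullet$ Section VI deduces the grand canonical transition.

\section{LOCAL THERMODYNAMICS AND DUALITY}

We describe the hard spheres by their chemical potential $\mu=f'$. The fluid range of volume fractions ends at $b=0.49$.

\head{Convention 2.1}{\it The function $\mu:(0,\ecp)\to\RR$, where $b<\ecp\le1$, is continuous and nondecreasing, and $f(s)=\int_0^s\mu$ tends to $f(\ecp)=\infty$ as $s\uparrow\ecp$. Moreover,
\begin{equation}\label{eos}
\mu(s)=\ln s+\frac{8s-9s^2+3s^3}{(1-s)^3}\quad(s\le b),\qquad
\mu(s)\ge32s-2.1\quad(s\ge b).
\end{equation}
The pressure is $\wp(\nu)=\max_s\{\nu s-f(s)\}$.}

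\head{Remark}The first formula is that of Carnahan and Starling \cite{CS}. In \cite{KP}, $\mu$ is continued by the constant $\mu(b)>15.2$ on $[0.49,0.54]$, and then by a solid branch after Speedy \cite{Sp} up to $\ecp=\pi\sqrt2/6$. Differentiating the formula for this branch (Definition 2.2 of \cite{KP}) gives $s\mu'(s)\ge3(1-s/\ecp)^{-2}>40$, so Convention 2.1 holds. It also holds if the Carnahan--Starling formula is used on all of $(0,1)$, as in the free energy of section VII of \cite{KP}.\eQED

A {\it density} is a measurable function $\eta:\Lambda\to[0,\ecp]$; it is {\it fluid} if $\eta\le b$. A {\it solution with chemical potential $\gamma$} is a density which satisfies, almost everywhere,
\begin{equation}\label{EL}
\mu(\eta)=\gamma+aJ*\eta .
\end{equation}
This is \eqref{fix}, in a form which also makes sense at the fluid--solid kink of $\wp$.

On $(0,b]$ we have
\[
\mu'(s)=\frac1s+q(s),\qquad q(s)=\frac6{(1-s)^4}+\frac2{(1-s)^3}.
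\]
Thus $\mu'$ is strictly convex. Its minimum $a_c\approx21.2$ is attained to the left of $1/5$, since $q'\ge30$. From now on $a_c<a<32$. Let $s_a<1/5$ be the smallest root of $\mu'(s)=a$; it is continuous in $a$. On $(0,s_a)$ the function $\mu'$ decreases and exceeds $a$, while $\mu'<a$ just to the right of $s_a$. Put
\[
\varphi(s)=f(s)-\tfrac12as^2,\qquad h(s)=\varphi'(s)=\mu(s)-as,\qquad\hat\gamma(a)=h(s_a).
\]
The uniform van der Waals equation is $h(s)=\gamma$. Since $q$ increases, $\mu(s_a)\le\ln s_a+s_aq(s_a)=\ln s_a+as_a-1$. So $\hat\gamma\le\ln s_a-1<-2.6$, and \eqref{eos} gives
\begin{equation}\label{nosolid}
h(s)>\hat\gamma\quad\text{for all }s\ge b .
\end{equation}

The kernel $J$ is positive and even, with integral $1$ and finite first moment. It is a positive superposition of Gaussians, so its Fourier transform is positive and
\begin{equation}\label{pd}
0<2\cW[\sigma]\le\int\sigma^2\qquad(\sigma\ne0).
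\end{equation}
As $J\in L^1$, the functions $J*\eta$, with $\eta$ a density, are equicontinuous. The densities form a weakly compact subset of $L^2(\Lambda)$, on which $\cN$ and $\cW$ are weakly continuous and the convex functional $\int f(\eta)$ is weakly lower semicontinuous. Hence all extrema of $\cF$ and of
\[
\cQ[\eta]:=\gamma\cN[\eta]-\cF[\eta]
\]
considered below are attained.

\head{Lemma 2.2}{\it For bounded measurable $\eta$,
\begin{equation}\label{dual}
\cP[\eta]=\max_\xi\bigl\{\cQ[\xi]-a\cW[\xi-\eta]\bigr\},
\end{equation}
and a density $\xi$ attains the maximum exactly when $\mu(\xi)=\gamma+aJ*\eta$. The functionals $\cP$ and $\cQ$ have the same maximum and the same maximizers, and these solve \eqref{EL}.}

\pf{Lemma 2.2}The braces equal $\int\{(\gamma+aJ*\eta)\xi-f(\xi)\}-a\cW[\eta]$, which can be maximized pointwise. This proves the first sentence. By \eqref{pd} it follows that $\cQ\le\cP\le\max\cQ$, and that $\cP[\eta]=\max\cQ$ only if the maximum in \eqref{dual} is attained at $\xi=\eta$ and $\eta$ maximizes $\cQ$.\QED

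\section{GAS SOLUTIONS AND DENSE SOLUTIONS}

Call $(a,\gamma)$ {\it admissible} if $a_c<a<32$ and $\gamma<\hat\gamma(a)$. For such a pair let $m=m(a,\gamma)$ be the root of $h(s)=\gamma$ in $(0,s_a)$, and define
\[
T\eta=\mu^{-1}(\gamma+aJ*\eta)\quad\text{on}\quad X=\{\eta\in C(\overline\Lambda):0\le\eta\le b\}.
\]
By \eqref{nosolid}, $\gamma+ab<\mu(b)$, so $T$ is well defined and $0<T\eta<b$. The map $T:X\to X$ is continuous and compact. It preserves order, and strictly so: if $\xi\le\eta$ and $\xi\ne\eta$, then $T\xi<T\eta$ on $\overline\Lambda$.

\head{Lemma 3.1}{\it Let $(a,\gamma)$ be admissible. Every solution $\eta$ is fluid and is a fixed point of $T$ in $X$. It satisfies $h(\max\eta)\le\gamma$, so either $\max\eta\le m$ or $\max\eta>s_a$.}

\pf{Lemma 3.1}With $M=\operatorname{ess\,sup}\eta$, equation \eqref{EL} gives $\mu(M)\le\gamma+aM$, that is, $h(M)\le\gamma$. But $h>\gamma$ on $(m,s_a]$ and, by \eqref{nosolid}, on $[b,\ecp)$. In particular $M<b$, and we may invert $\mu$ in \eqref{EL}.\QED

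We call $\eta$ a {\it gas solution} in the first case and a {\it dense solution} in the second. Both terms thus imply that $\gamma<\hat\gamma$ and that $\eta$ is fluid and continuous.

\head{Lemma 3.2}{\it Let $u$ be a gas solution at $(a,\gamma)$, and let a density $\eta$ satisfy $\mu(\eta)\ge\gamma-\delta+aJ*\eta$ with $\delta\ge0$. Then}
\[
u-\eta\le\frac{\delta}{\mu'(m)-a}.
\]

\pf{Lemma 3.2}Let $w=(u-\eta)_+$. Where $w>0$ we have $\eta<u\le m$, so
\[
\mu'(m)\,w\le\mu(u)-\mu(\eta)\le\delta+aJ*w\le\delta+a\|w\|_\infty .
\]
Now take the supremum.\QED

\head{Corollary 3.3}{\it (a) For admissible $(a,\gamma)$ there is exactly one gas solution $u_\gamma$, and it depends continuously on $(a,\gamma)$. Any other solution with the same $a$ and with chemical potential at least $\gamma$ is strictly larger than $u_\gamma$.

(b) The gas solutions can be labeled by their mass $N$, which fills an interval $(0,\hat N(a))$. Write $v_N$ for the one of mass $N$ and $\Gamma(N)$ for its chemical potential. These are continuous in $(a,N)$, the function $\Gamma$ increases strictly from $-\infty$ to $\hat\gamma$, and $\frac d{dN}\cF[v_N]=\Gamma(N)$.

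(c) Any other solution of mass $N<\hat N$ is dense and has chemical potential less than $\Gamma(N)$.}

\pf{Corollary 3.3}(a) The iterates $T^n0$ increase and stay below $m$, so they converge to a gas solution. Lemma 3.2 with $\delta=0$ gives uniqueness and the ordering, which is strict by \eqref{EL} because $J>0$. With $\delta=|a-a'|+|\gamma-\gamma'|$ it gives continuity.

(b) By (a), $\cN[u_\gamma]$ is continuous in $(a,\gamma)$ and strictly increasing in $\gamma$. It tends to $0$ with $m$ as $\gamma\to-\infty$. The difference $w=v_{N+t}-v_N$ has one sign, so $\int w^2\le|t|\,\|w\|_\infty=o(t)$. Taylor's formula and \eqref{EL} now give $\cF[v_{N+t}]=\cF[v_N]+\Gamma(N)t+o(t)$.

(c) If the chemical potential $\gamma$ of this solution were at least $\Gamma(N)$, its mass would exceed $N$, by (a). So $\gamma<\Gamma(N)$. Then $\cN[u_\gamma]<N$, and Lemma 3.1 shows that the solution is dense.\QED

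\section{AN OPEN REGION WITH THREE ORDERED SOLUTIONS}

\head{Definition 4.1}{\it $\Theta$ is the set of admissible $(a,\gamma)$ for which some $w\in X$ satisfies $\max w>s_a$ and $w<Tw$ on $\overline\Lambda$.}
\medskip

The set $\Theta$ is open. It contains an admissible $(a,\gamma)$ whenever there is a dense solution at some $(a,\gamma')$ with $\gamma'<\gamma$, for that solution can serve as $w$. On $\Theta$ the uniform equation $h(s)=\gamma$ has three fluid roots, because $h(\max w)<\gamma$ while $h(s_a)>\gamma$ and $h(b)>\gamma$.

\head{Proposition 4.2}{\it For $(a,\gamma)\in\Theta$ there are three fluid solutions $u_\gamma<z<U_\gamma$. The solution $u_\gamma$ is locally $\cP$ stable. For each $a$, so is $U_\gamma$ for almost every such $\gamma$.}

\pf{Proposition 4.2}The iterates $T^nb$ decrease to a solution $U_\gamma$ which lies above every $\xi\in X$ with $\xi\le T\xi$. In particular it lies above all solutions, and $U_\gamma\ge Tw>w$.

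The sets $X_0=\{\eta<s_a\}$ and $X_1=\{\eta>w\}$ are open in $X$ and disjoint, with $u_\gamma\in X_0$ and $U_\gamma\in X_1$. The map $T$ sends each into itself, since $\gamma<h(s_a)$ and $Tw>w$. So the points whose orbits enter $X_0$, and those whose orbits enter $X_1$, form two disjoint nonempty open sets. As $X$ is connected, the remaining points form a nonempty closed set $Z$, and $T(Z)\subset Z$. Let $z$ maximize the continuous functional $\cQ$ on the compact set $\overline{T(Z)}\subset Z$. By Lemma 2.2,
\[
\cQ[z]\le\cP[z]=\cQ[Tz]-a\cW[Tz-z].
\]
Since $Tz\in T(Z)$, this forces $Tz=z$. Being in $Z$, the solution $z$ differs from $u_\gamma$ and $U_\gamma$, so it lies strictly between them.

For stability, let $\eta$ be any of these solutions and put $\tau=(aJ*\sigma)/\mu'(\eta)$. Then $\tau\not\equiv0$ by \eqref{pd}, and \eqref{second} becomes
\[
\cP''(\sigma)=a\cW[\tau]-\tfrac12\int\mu'(\eta)\tau^2-a\cW[\tau-\sigma].
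\]
It therefore suffices to show that $\int\mu'(\eta)\tau^2>2a\cW[\tau]$. For $u_\gamma$ this follows from $\mu'(u_\gamma)>a$ and \eqref{pd}.

For the largest solution, put $y=U_{\gamma+t}-U_\gamma$ with $t>0$ small. Then $y>0$ and $c_ty=t+aJ*y$, where $c_t=(\mu(U_{\gamma+t})-\mu(U_\gamma))/y$. Applying the arithmetic--geometric mean inequality to $\tau(x)\tau(x')$ gives $2\cW[\tau]\le\int\tau^2(J*y)/y$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{schur}
\int c_t\tau^2-2a\cW[\tau]\ \ge\ t\int\frac{\tau^2}y\ \ge\ \frac{t}{\int y}\Bigl(\int|\tau|\Bigr)^2 .
\end{equation}
The increasing function $\gamma\mapsto\cN[U_\gamma]$ has a finite derivative almost everywhere. At such a point $\int y=O(t)$, so $c_t\to\mu'(U_\gamma)$ boundedly and almost everywhere as $t\downarrow0$, while the right side of \eqref{schur} stays away from zero.\QED

\section{FIXED MASS: THE VAPOR $\leftrightarrow$ DROP TRANSITION}

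In this section a {\it minimizer} is a density which attains $F(a,N)$.

\head{Lemma 5.1}{\it (a) For $0<N<\ecp|\Lambda|$, each minimizer $\eta$ solves \eqref{EL} for some $\gamma$, and
\begin{equation}\label{upper}
F(a,N+t)\le\cF[\eta+t/|\Lambda|]=F(a,N)+\gamma t+o(t)\qquad(t\to0).
\end{equation}
The function $F$ is continuous in $(a,N)$.

(b) For $N<\hat N(a)$, the one-sided $N$ derivatives of $F$ exist. If there are dense minimizers at points $(a_k,N_k)\to(a,N)$, then there is one at $(a,N)$.}

\pf{Lemma 5.1}(a) Let $D=\mu(\eta)-aJ*\eta$, with $\mu(0)=-\infty$. If $D$ is not constant almost everywhere, there are numbers $c_1<c_2$ and sets $E_1,E_2$ of equal positive measure with $D\le c_1$ on $E_1$ and $D\ge c_2$ on $E_2$. Then $\eta$ stays away from $\ecp$ on $E_1$ and from $0$ on $E_2$. So $\eta+t(1_{E_1}-1_{E_2})$ is a density of mass $N$ for small $t>0$, and the right derivative of its free energy at $t=0$ is $\int_{E_1}D-\int_{E_2}D<0$. This is impossible. Hence $D$ is a constant $\gamma$, which is finite because $N>0$.

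Now $\gamma\le\mu(\eta)\le\gamma+a$, so $\eta$ stays away from $0$ and $\ecp$, and \eqref{upper} follows. The same trial densities show that $F$ is upper semicontinuous in $(a,N)$. Lower semicontinuity follows from weak compactness.

(b) Consider the minimizers at all points near $(a,N)$. Their chemical potentials lie in a compact subset of $(-\infty,\hat\gamma(a))$: the upper bound is Corollary 3.3, and the lower bound follows from $\mu(\eta)\le\gamma+a$ and $N>0$. Their values therefore lie in a compact subset of $(0,b)$, where $f$ is smooth. So the error in \eqref{upper} is at most $Ct^2$, uniformly. Thus $F-CN^2$ is locally concave in $N$, and the one-sided derivatives exist. By \eqref{EL} these minimizers are also equicontinuous. A sequence of dense ones thus has a subsequence which converges uniformly to a minimizer $\eta$ with $\max\eta\ge s_a$, and $\eta$ is dense by Lemma 3.1.\QED

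Call $m\in(0,s_a)$ {\it supersaturated} if $\varphi$ lies strictly below its tangent at $m$ at some point $s_1\in(m,b)$. Every $m$ close enough to $s_a$ is supersaturated, because $\varphi''<0$ just to the right of $s_a$. For $26\le a<32$, so is $m=1/32$. Indeed, $\mu'(s)>1/s>a$ for $s\le1/32$, so that $1/32<s_a$. From $f(s)=s\ln s-s+s^2(4-3s)/(1-s)^2$ and \eqref{eos} we get $f(\frac13)<0.051$, $f(\frac1{32})>-0.136$ and $\mu(\frac1{32})>-3.21$. With $s_1=1/3$, therefore,
\[
f(s_1)-f(m)-\mu(m)(s_1-m)<1.16<13\bigl(\tfrac{29}{96}\bigr)^2\le\tfrac12a(s_1-m)^2 ,
\]
which is the required inequality.

The next lemma is the only place where the size and convexity of $\Lambda$ are used.

\head{Lemma 5.2}{\it Let $m$ be supersaturated for $a=a_0$. There is an $\epsilon>0$ such that, if $|a-a_0|<\epsilon$ and $d^2\le\epsilon|\Lambda|$, the gas solution $u$ with $\gamma=h(m)$ is not a minimizer for its own mass.}

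\pf{Lemma 5.2}For $s_0<m$ close to $m$, the chord $L$ of $\varphi$ over $[s_0,s_1]$ satisfies $L(m)<\varphi(m)$. This inequality and $m<s_a$ hold uniformly for $a$ near $a_0$.

For convex $A\subset\Lambda$, a line parallel to $x$ meets $A\setminus(A+x)$ in length at most $|x|$, and the projection of $A$ along $x$ has area at most $d^2$. Hence
\[
S(A):=\int_AJ*1_{\RR^3\setminus A}=\int_{\RR^3}J(x)\,|A\setminus(A+x)|\,dx\le d^2\int_{\RR^3}|x|J(x)\,dx=O(\epsilon)|\Lambda| .
\]
Let $n=\cN[u]/|\Lambda|$. In $\Lambda$ we have
\[
0\le\mu'(m)(m-u)\le\mu(m)-\mu(u)=aJ*\bigl((m-u)1_\Lambda\bigr)+am\,J*1_{\RR^3\setminus\Lambda}.
\]
Integration gives $(\mu'(m)-a)(m-n)|\Lambda|\le amS(\Lambda)$, so $n=m-O(\epsilon)$.

Let $\xi$ equal $s_1$ on a shrunken copy $A\subset\Lambda$ of $\Lambda$ and $s_0$ on $\Lambda\setminus A$, with $|A|$ chosen so that $\cN[\xi]=\cN[u]$. We use the identity
\[
\cF[\eta]=\int\varphi(\eta)+\frac a4\iint_{\RR^3\times\RR^3}J(x-x')\bigl(\eta(x)-\eta(x')\bigr)^2dx\,dx' .
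\]
As $\varphi$ is convex on $[0,m]$, Jensen's inequality gives $\cF[u]\ge|\Lambda|\varphi(n)$. On the other hand, $\cF[\xi]\le|\Lambda|L(n)+\frac a2(S(A)+S(\Lambda))$. Therefore
\[
\cF[u]-\cF[\xi]\ge|\Lambda|\bigl(\varphi(m)-L(m)-O(\epsilon)\bigr),
\]
which is positive for small $\epsilon$.\QED

\head{Theorem 5.3}{\it For each compact interval $I\subset(a_c,32)$ there is an $\epsilon>0$ with the following property. If $\Lambda$ is convex and $d^2\le\epsilon|\Lambda|$, there is a continuous function $\Nvd$ on $I$, with $0<\Nvd<\hat N$, such that for $a\in I$:

(a) For $0<N<\Nvd$ the only minimizer is $v_N$. For $\Nvd<N<\hat N$ all minimizers are dense. At $N=\Nvd$ both $v_N$ and a dense solution are minimizers.

(b) The derivative $\partial_NF$ jumps down at $(a,\Nvd(a))$.

(c) If $a\ge26$, then $\partial_aF$ also jumps down there.}

\pf{Theorem 5.3}By Lemma 5.2 and compactness we can choose $\epsilon$ so that, for each $a\in I$, some gas solution $v_{N_1}$ is not a minimizer. For $a\ge26$ we take it to be the one with $m=1/32$.

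(a) The function $\Delta(N)=\cF[v_N]-F(a,N)$ is continuous and nonnegative on $(0,\hat N)$. If a minimizer at $N$ has chemical potential $\gamma$, then \eqref{upper} and Corollary 3.3 show that the right derivative of $\Delta$ at $N$ is at least $\Gamma(N)-\gamma$. This number is nonnegative, and it is positive if the minimizer is dense. So $\Delta$ is nondecreasing, and it is positive to the right of any mass which has a dense minimizer.

By Lemma 3.1, a dense solution has $\gamma\ge\min_{[s_a,b]}h$. Since $\Gamma(N)\to-\infty$ as $N\to0$, there are no dense minimizers of small mass, and so $\Delta$ vanishes near $0$. Also $\Delta(N_1)>0$. The zero set of $\Delta$ is thus an interval $(0,\Nvd]$ with $\Nvd<N_1$. Below $\Nvd$ no minimizer is dense, and above $\Nvd$ all are. Letting $N\downarrow\Nvd$ in Lemma 5.1(b) gives a dense minimizer at $\Nvd$.

For fixed $N<\hat N$, the condition $N>\Nvd(a)$ means $\Delta(N)>0$, and the condition $N<\Nvd(a)$ means that no minimizer is dense. By Lemma 5.1 both conditions are open in $a$, so $\Nvd$ is continuous.

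(b) Now let $N=\Nvd$ and $v=v_N$. Let $\eta$ be a dense minimizer, with chemical potential $\Gamma(N)-\delta$; then $\delta>0$ by Corollary 3.3(c). The left derivative of $F$ is $\Gamma(N)$ by (a), and the right derivative is at most $\Gamma(N)-\delta$ by \eqref{upper}.

(c) As a minimum of affine functions of $a$, the function $F$ is concave in $a$, and both $-\cW[v]$ and $-\cW[\eta]$ are supergradients. It suffices to show that $\cW[\eta]>\cW[v]$.

Let $r(s)=s\mu(s)-f(s)-s$ be the excess pressure. On $(0,b]$ we have $r'(s)=sq(s)$, so $r$ is increasing and convex. Multiplying \eqref{EL} by the solution and integrating shows that any solution $\xi$ of mass $N$ and chemical potential $\gamma$ satisfies
\begin{equation}\label{Fid}
\cF[\xi]=(\gamma-1)N+a\cW[\xi]-\int r(\xi).
\end{equation}
Since $\cF[\eta]=\cF[v]$, it follows that
\[
a\bigl(\cW[\eta]-\cW[v]\bigr)=\delta N-\int\bigl(r(v)-r(\eta)\bigr).
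\]
Let $m=m(a,\Gamma(N))$. From $N<N_1$ we get $m<1/32<1/a$, and hence $\mu'(m)-a>q(m)$. Lemma 3.2 now gives $(v-\eta)_+<\delta/q(m)$. By convexity,
\[
r(v)-r(\eta)\le v\,q(v)\,(v-\eta)_+<\delta v .
\]
The integral of the left side is therefore less than $\delta N$.\QED

\section{MATTER RESERVOIR: THE GAS $\leftrightarrow$ LIQUID TRANSITION}

\head{Theorem 6.1}{\it Let $I$ and $\Lambda$ be as in Theorem 5.3. There is a continuous function $\ggl<\hat\gamma$ on $I$ such that for $a\in I$:

(a) For $\gamma<\ggl$ the only maximizer of $\cP$ is $u_\gamma$. For $\ggl<\gamma<\hat\gamma$ all maximizers are dense. At $\gamma=\ggl$ both the gas solution $\eta_{\rm g}$ and a dense solution $\eta_\ell>\eta_{\rm g}$ are maximizers, and
\begin{equation}\label{embed}
\cN[\eta_{\rm g}]<\Nvd(a)<\cN[\eta_\ell].
\end{equation}

(b) Both $\partial_aP$ and $\partial_\gamma P$ jump up at $(a,\ggl(a))$.

(c) The open set $\Theta$ contains all $(a,\gamma)$ with $\ggl(a)\le\gamma<\hat\gamma(a)$. In particular, the three ordered fluid solutions of Proposition 4.2 exist throughout a neighborhood of the transition curve.}

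\pf{Theorem 6.1}By Lemma 2.2 we may work with $\cQ$. A maximizer of $\cQ$ minimizes $\cF$ for its own mass, and every other minimizer of that mass then maximizes $\cQ$ as well. Consequently {\it no maximizer has mass $\Nvd$, whatever $\gamma$ is.} Otherwise the two minimizers of Theorem 5.3 would both solve \eqref{EL} with this $\gamma$, whereas their chemical potentials differ.

Let $P_-(\gamma)$ and $P_+(\gamma)$ be the maxima of $\cQ$ under the constraints $\cN\le\Nvd$ and $\cN\ge\Nvd$, respectively. Both are Lipschitz in $\gamma$. Testing with the constants $0$ and $b$ shows that $P_->P_+$ as $\gamma\to-\infty$ and $P_-<P_+$ as $\gamma\to\infty$. So they agree at some value $\ggl$, where we obtain two maximizers $\eta_{\rm g},\eta_\ell$ satisfying \eqref{embed}. By Theorem 5.3(a), $\eta_{\rm g}$ is a gas solution, and so $\ggl<\Gamma(\Nvd)<\hat\gamma$. By Lemma 3.1 and Corollary 3.3, $\eta_\ell$ is dense and $\eta_\ell>\eta_{\rm g}$.

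As a maximum of affine functions of $(a,\gamma)$, the function $P$ is convex, and each maximizer $\eta$ supplies a subgradient $(\cW[\eta],\cN[\eta])$. Both components are larger for $\eta_\ell$ than for $\eta_{\rm g}$, which proves (b). Subgradients are monotone, so all maximizers have mass below $\Nvd$ when $\gamma<\ggl$, and above $\Nvd$ when $\gamma>\ggl$. Theorem 5.3(a) now gives the rest of (a). Moreover, \eqref{embed} shows that $\ggl$ is the unique minimum point of the convex function $\gamma\mapsto P(a,\gamma)-\gamma\Nvd(a)$. This function is jointly continuous in $(a,\gamma)$, so $\ggl$ is continuous.

For (c), note that at $\ggl$ we have $\cQ[\eta_\ell]>\gamma\Nvd-F(a,\Nvd)$. This strict inequality persists at some $\gamma'<\ggl$. A density $w$ which attains $P_+(\gamma')$ then has mass strictly greater than $\Nvd$. It minimizes $\cF$ for its own mass, so it is a solution by Lemma 5.1. Its chemical potential is $\gamma'$, by \eqref{upper}, because $t\mapsto\cQ[w+t/|\Lambda|]$ has a local maximum at $t=0$. Finally, $w$ is dense, since $\cN[u_{\gamma'}]<\Nvd$. By the observation after Definition 4.1, $(a,\gamma)\in\Theta$ for all $\gamma\in(\gamma',\hat\gamma)$.\QED

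\head{Remark}Theorem 6.1 and Proposition 4.2 contain Theorem 6.1 of \cite{KP}. Theorem 5.3 and \eqref{embed}, with $I$ a neighborhood of $31$, contain Theorem 7.2 of \cite{KP}, without its two additional hypotheses. All the extremizers in these theorems are continuous and fluid, so they remain extremizers if the competitors are required to be continuous or fluid.\eQED

\head{Remark}Let $(a,\gamma)$ be admissible, with $\gamma$ above the Maxwell coexistence value of the uniform theory. Then $m(a,\gamma)$ is supersaturated. Once $d^2/|\Lambda|$ is small, Lemma 5.2 gives $\ggl<\Gamma(\Nvd)<\gamma$, so $(a,\gamma)\in\Theta$. This includes the parameters for which multiplicity is obtained in the proof of Theorem 6.1 of \cite{KP}.\eQED

\begin{thebibliography}{99}
\small

\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, {\sl SIAM Rev.} {\bf 18}, 620--709 (1976).

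\bibitem{BCK} M. Biskup, L. Chayes and R. Koteck\'y, On the formation/dissolution of equilibrium droplets, {\sl Europhys. Lett.} {\bf 60}, 21--27 (2002).

\bibitem{BB} F. Bouchet and J. Barr\'e, Classification of phase transitions and ensemble inequivalence, in systems with long range interactions, {\sl J. Stat. Phys.} {\bf 118}, 1073--1105 (2005); arXiv:cond-mat/0303307.

\bibitem{CCELM} E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra, Droplet minimizers for the Gates--Lebowitz--Penrose free energy functional, {\sl Nonlinearity} {\bf 22}, 2919--2952 (2009); arXiv:0905.3583.

\bibitem{CS} N. F. Carnahan and K. E. Starling, Equation of state for nonattracting rigid spheres, {\sl J. Chem. Phys.} {\bf 51}, 635--636 (1969).

\bibitem{CP} L. Chayes and V. Panferov, The McKean--Vlasov equation in finite volume, {\sl J. Stat. Phys.} {\bf 138}, 351--380 (2010); arXiv:0910.4615.

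\bibitem{DH} E. N. Dancer and P. Hess, Stability of fixed points for order-preserving discrete-time dynamical systems, {\sl J. Reine Angew. Math.} {\bf 419}, 125--139 (1991).

\bibitem{GP} D. J. Gates and O. Penrose, The van der Waals limit for classical systems. I. A variational principle, {\sl Commun. Math. Phys.} {\bf 15}, 255--276 (1969).

\bibitem{K89} M. K.-H. Kiessling, On the equilibrium statistical mechanics of isothermal classical self-gravitating matter, {\sl J. Stat. Phys.} {\bf 55}, 203--257 (1989).

\bibitem{KP95} M. K.-H. Kiessling and J. K. Percus, Nonuniform van der Waals theory, {\sl J. Stat. Phys.} {\bf 78}, 1337--1376 (1995).

\bibitem{KP} M. K.-H. Kiessling and J. K. Percus, Hard-sphere fluids with chemical self-potentials, {\sl J. Math. Phys.} {\bf 51}, 015206 (2010); arXiv:0910.0867.

\bibitem{LP} J. L. Lebowitz and O. Penrose, Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition, {\sl J. Math. Phys.} {\bf 7}, 98--113 (1966).

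\bibitem{Sp} R. J. Speedy, Pressure and entropy of hard-sphere crystals, {\sl J. Phys.: Condens. Matter} {\bf 10}, 4387--4391 (1998).

\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, {\sl Acta Math.} {\bf 160}, 19--64 (1988).

\bibitem{To} J. F. Toland, A duality principle for non-convex optimisation and the calculus of variations, {\sl Arch. Rational Mech. Anal.} {\bf 71}, 41--61 (1979).

\end{thebibliography}

\end{document}
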